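\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\newtheorem{abccor}[abcthm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Integral stability for spaces of commuting elements]{Integral stability for spaces of commuting elements in the classical groups}
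\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be $U(n)$, $SU(n)$, $Sp(n)$, $SO(n)$ or $Spin(n)$. For all $m$ and $n$, we determine the exact connectivity of the stabilization map $\Hom(\Z^m,G_n)_1\to\Hom(\Z^m,G_{n+1})_1$ between spaces of commuting elements, and the exact range in which it is an isomorphism in integral homology. The optimal rational range of Kishimoto and Takeda holds over $\Z$ for $U(n)$. It shrinks by one for $Sp(n)$ and by up to $m$ for $SO(2n+1)$. For $SU(n)$, the answer depends on the prime factors of $n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a compact connected Lie group $G$ and $m\ge1$, write $\Hom(\Z^m,G)_1$ for the path-component of the trivial tuple in the space of commuting $m$-tuples in $G$. Let $G_n$ be one of $U(n),SU(n),Sp(n),SO(n)$ with $n\ge1$, or $Spin(n)$ with $n\ge3$. We study the stabilization map
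\[
\iota\colon\Hom(\Z^m,G_n)_1\to\Hom(\Z^m,G_{n+1})_1.
\]

Ramras and Stafa \cite{RS} proved that $\iota$ is a rational homology isomorphism in a range growing with $n$. Kishimoto and Takeda \cite[Section 7]{KT} found the optimal rational range in four series. It is $*\le 2n-m+1$ for $U(n)$ and $SU(n)$ when $n\ge m$, and $*\le2n+1$ for $Sp(n)\to Sp(n+1)$ and $SO(2n+1)\to SO(2n+3)$ when $m\ge2$. Both works rest on a theorem of Baird \cite{B}, which requires the order of the Weyl group to be invertible. This is a real restriction, since Gritschacher and Hone \cite{GHo} showed that for $m\ge2$ there is torsion at every prime dividing that order.

The earlier integral stability results that we know of concern low degrees or small $m$. G\'omez, Pettet and Souto \cite{GPS} computed $\pi_1$. Adem, G\'omez and Gritschacher \cite{AGG1} proved stability of $\pi_2$ for $SU(n)$ and $Sp(n)$, and for $Spin(n)$ when $m=2$. For commuting pairs in $U(n)$, connectivity estimates also come from Yang--Mills theory \cite{R}.

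\subsection{Connectivity}

A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. Define
\[
c=c(m,G_n)=
\begin{cases}
\max\{n,\,2n-m+1\}&(G_n=U(n),SU(n))\\
\max\{\lfloor n/2\rfloor,\,n-m\}&(G_n=SO(n),Spin(n))\\
2n+1&(G_n=Sp(n),\ m\ge2)\\
4n+2&(G_n=Sp(n),\ m=1).
\end{cases}
\]

\begin{abcthm}\label{A}
For all $m$ and $n$, the map $\iota$ is $c$-connected and is not $(c+1)$-connected.
\end{abcthm}

\subsection{Integral homology}

By Theorem \ref{A}, $\iota$ is bijective on integral homology below degree $c$ and surjective in degree $c$. Our second theorem decides when it is injective in degree $c$. Call $(m,G_n)$ \emph{defective} in the following cases.
\begin{enumerate}
\item $G_n=Sp(n)$ and $m\ge2$.
\item $G_n=SO(n)$ or $Spin(n)$, and $n$ is even.
\item $G_n=Spin(n)$, $n\equiv1\bmod4$ and $n<2m$.
\item $G_n=SU(n)$, $m\ge2$, and one of the following holds for $\mu=\min\{m,n+1\}$:
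\begin{enumerate}
\item $n$ has an odd prime factor $p$ with $n\ge p\lfloor\mu/2\rfloor$;
\item $n$ is even, and $\mu$ is odd or $\mu=2$ or $n\ge2\mu$.
\end{enumerate}
\end{enumerate}

\begin{abcthm}\label{B}
If $(m,G_n)$ is not defective, then
\[
\iota_*\colon H_*(\Hom(\Z^m,G_n)_1;\Z)\to H_*(\Hom(\Z^m,G_{n+1})_1;\Z)
\]
is an isomorphism for $*\le c$ and is not surjective for $*=c+1$. If it is defective, then $\iota_*$ is an isomorphism for $*\le c-1$ and is not injective for $*=c$.
\end{abcthm}

Unitary groups are never defective, so the stability theorem of Kishimoto and Takeda for $U(n)$ holds over $\Z$ with the same range. For odd orthogonal groups the integral range is smaller than the rational one.

\begin{abccor}\label{C}
The map $\Hom(\Z^m,SO(2n+1))_1\to\Hom(\Z^m,SO(2n+3))_1$ is an isomorphism in integral homology in degrees $\le\max\{n,2n-m+1\}$, and is not surjective in the next degree.
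\end{abccor}

By the theorem of Pettet and Souto \cite{PS}, all these statements also hold for the complexifications of the groups.

\subsection{Homotopy groups}

Theorem \ref{A} and the known homotopy type of $\Hom(\Z^m,U)$ give the following. The second assertion extends the factorial in Bott's $\pi_{2n}(U(n))\cong\Z/n!$ to every $m$.

\begin{abccor}\label{D}
For $1\le i<c(m,U(n))$, the group $\pi_i(\Hom(\Z^m,U(n)))$ is free abelian of rank $\sum\binom md$, where $d$ runs over $1\le d\le i$ with $d\equiv i\bmod2$. The kernel of $\iota_*$ on $\pi_c$ maps onto $\Z/n!$. Moreover, $\pi_2(\Hom(\Z^m,Spin(n))_1)\cong\Z^{\binom m2}$ for all $m$ and all $n\ge6$.
\end{abccor}

\subsection{Outline}

Section \ref{compact} proves a vanishing result for compactly supported cohomology, using the faces of an alcove. Section \ref{connectivity} applies it to the strata of the complement of the image of $\iota$, and proves Theorem \ref{A}. Section \ref{power} collects properties of the cohomology generators of \cite{KT}. Sections \ref{unitary}, \ref{spin} and \ref{special} complete Theorem \ref{B} for unitary, spin and special unitary groups, and Section \ref{questions} lists some problems left open.

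The stratification in Section \ref{unitary} is due to Adem, G\'omez and Gritschacher \cite{AGG2}, and the one in Section \ref{connectivity} is a coarsening of it. The related rank filtration is studied in \cite{G}, and alcoves were applied to commuting pairs in \cite{AGG1}.

\section{Compactly supported cohomology}\label{compact}

In this section, we estimate the lowest degree of the compactly supported cohomology of the spaces from which our strata are built.

For a locally compact space $Z$, let $\delta(Z)$ be the least $i$ such that $H^i_c(Z;\LL)\ne0$ for some local system $\LL$ of abelian groups. Call $Z$ \emph{$s$-thin} if $\delta(Z)\ge s$ and $\dim H^s_c(Z;\LL)\le1$ for every prime $p$ and every local system $\LL$ of $\F_p$-vector spaces of rank at most one. Thus $\R^s$ is $s$-thin, and a compact connected manifold is $0$-thin. A \emph{stratification} is a finite partition whose pieces can be ordered so that every initial union is closed.

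\begin{lem}\label{delta}
\begin{enumerate}
\item If $Z$ is stratified by pieces $Z_i$ with $\delta(Z_i)\ge s$, then $\delta(Z)\ge s$. Over a field, $\dim H^s_c(Z;\LL)\le\sum_i\dim H^s_c(Z_i;\LL)$.
\item If $F\to Z\to B$ is a fiber bundle over a locally contractible base, then $\delta(Z)\ge\delta(B)+\delta(F)$. If $B$ is $s$-thin and $F$ is $s'$-thin, then $Z$ is $(s+s')$-thin.
\item If $Z'\to Z$ is a finite regular covering, then $\delta(Z)\ge\delta(Z')$.
\end{enumerate}
\end{lem}

\begin{proof}
These follow from the long exact sequence of a closed subset, the Leray spectral sequence $H_c^i(B;H_c^j(F;\LL))\Rightarrow H^{i+j}_c(Z;\LL)$, and the Cartan--Leray spectral sequence, respectively.
\end{proof}

For a compact connected Lie group $G$ with Lie algebra $\mathfrak g$, let $P_j(G)\subset G^j\times\mathfrak g$ consist of those $(g_1,\ldots,g_j,A)$ for which some maximal torus contains every $g_i$ and has $A$ in its Lie algebra.

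\begin{lem}\label{P}
If $G$ has rank $r$ and its center has dimension $z$, then $\delta(P_j(G))\ge2r-z$ for all $j\ge0$.
\end{lem}

\begin{proof}
We induct on $j$. For $j=0$, we have $P_0(G)=\mathfrak g$ and $\dim\mathfrak g\ge r+2(r-z)\ge 2r-z$.

Let $j\ge1$. Choose a finite covering $S\times H\to G$, where $S$ is a torus of dimension $z$ and $H$ is simply-connected. Maximal tori correspond under this covering, so $S^j\times\R^z\times P_j(H)$ is a finite regular covering of $P_j(G)$. By Lemma \ref{delta}, we may assume that $G$ is simply-connected.

The conjugacy classes of $G$ are then parametrized by a closed alcove. Along an open face $F$, the centralizer is a fixed connected subgroup $L$ of rank $r$ whose center has dimension $\dim F$. The maximal tori of $G$ containing a point of $\exp F$ are exactly the maximal tori of $L$. Hence the subspace of $P_j(G)$ where the class of $g_1$ lies in $F$ is
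\[
F\times(G\times_LP_{j-1}(L)).
\]
These subspaces stratify $P_j(G)$, and each has $\delta\ge\dim F+(2r-\dim F)=2r$.
\end{proof}

Let $C_j(k)$ be the space of commuting $j$-tuples in the Lie algebra of $U(k)$, where $k\ge1$. Then $C_1(k)=\R^{k^2}$.

\begin{lem}\label{Cj}
For $j\ge2$, we have $\delta(C_j(k))\ge2k+j-2$. Moreover, $C_2(k)$ is $2k$-thin.
\end{lem}

\begin{proof}
Stratify by the multiplicities $k_1,\ldots,k_s$ of the ordered eigenvalues of the first matrix. A stratum is a bundle with fiber $\prod_iC_{j-1}(k_i)$ over the product of $\R^s$ and a flag manifold. By induction and $k_i^2\ge2k_i-1$, it has $\delta\ge s+\sum_i(2k_i+j-3)\ge2k+j-2$. For $j=2$, the stratum is $(s+\sum_ik_i^2)$-thin, and $s+\sum_ik_i^2>2k$ unless every $k_i$ is $1$.
\end{proof}

\section{Connectivity}\label{connectivity}

In this section, we prove Theorem \ref{A}, together with Theorem \ref{B} for $SO(n)$ and $Sp(n)$. Homology is integral unless otherwise indicated. We use two known results, where $T$ is a maximal torus of $G$ and $W$ is the Weyl group.
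\begin{itemize}
\item The space $\Hom(\Z^m,G)_1$ consists of the tuples lying in a maximal torus, and conjugation induces an isomorphism $H^*(\Hom(\Z^m,G)_1;\Q)\cong H^*(G/T\times T^m;\Q)^W$ \cite{B}.
\item The inclusion $\Hom(\Z^m,G)_1\to G^m$ is an isomorphism on $\pi_1$ \cite{GPS}.
\end{itemize}

Put $N=n+1$ and $[m]=\{1,\ldots,m\}$. For $G_n=U(n),Sp(n),SO(n)$, write
\[
X_n=\Hom(\Z^m,G_n)_1\quad\text{and}\quad\Lambda=H_{c+1}(X_N,X_n).
\]
The pair $(X_N,X_n)$ is compact and semialgebraic, hence a finite CW pair. For $G_n=U(n)$ and $SO(n)$, write $\tX_n$ for $\Hom(\Z^m,SU(n))_1$ and $\Hom(\Z^m,Spin(n))_1$, respectively. Then $\tX_n$ is the universal cover of $X_n$ up to homotopy, compatibly with $\iota$. For spin groups, see \cite[Lemma 2.2]{Go}. For unitary groups, the pullback of $\R^m\to(S^1)^m$ along the determinant is $\tX_n\times\R^m$.

Let $\mu=\min\{m,N\}$ for $U(N)$ and $\mu=\min\{m,\lfloor N/2\rfloor\}$ for $SO(N)$, so that $c+1$ is $2N-\mu$ and $N-\mu$, respectively. For $Sp(N)$ we assume $m\ge2$, since both theorems are classical for $m=1$.

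\subsection{Stratification}

\begin{prop}\label{bound}
We have $\delta(X_N-X_n)\ge c+1$. If $G_N=SO(N)$, or if $G_N=U(N)$ and $N\le m$, then $\Lambda$ is generated by $\binom m\mu$ elements.
\end{prop}

\begin{proof}
Let $G_N$ act on $\K^N$, where $\K=\C,\mathbb H$ or $\R$, and put $d=\dim_\R\K$. For $(g_1,\ldots,g_m)\in X_N$ and $0\le k\le m$, let $W_k$ be the common fixed space of $g_{k+1},\ldots,g_m$. Let $V_0=W_0$, and let $V_k$ be the orthogonal complement of $W_{k-1}$ in $W_k$. These subspaces are invariant. On $V_k$ with $k\ge1$, the operator $g_k-1$ is invertible and $g_j=1$ for $j>k$. The numbers $\dim W_k$ are upper semicontinuous, so $X_N$ is stratified by the dimensions $\lambda_k=\dim V_k$.

The Cayley transform $A\mapsto(A-1)(A+1)^{-1}$ identifies skew-adjoint operators with isometries having no eigenvalue $1$. So the stratum of $\lambda$ is a bundle over the manifold of orthogonal decompositions $(V_0,\ldots,V_m)$ with fiber
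\[
\prod_{k=1}^mP_{k-1}(G_{\lambda_k}),
\]
where factors with $\lambda_k=0$ are omitted. The real case needs a comment. A commuting tuple of orthogonal matrices lies in a maximal torus of the special orthogonal group if and only if every non-trivial character $\Z^m\to\{\pm1\}$ occurs with even multiplicity. This condition can be checked on each $V_k$ separately, and it forces $\lambda_k$ to be even for $k\ge1$.

The subspace $X_n$ is given by $e_N\in V_0$, that is, $V_0^\perp\subset\K^n$. The subspaces $V_0^\perp\not\subset\K^n$ form a bundle with fiber $\K^{\lambda_0}$ over a Grassmannian of $\K^n$, by intersection with $\K^n$. The decompositions of a given $V_0^\perp$ form a compact connected manifold. Hence the decompositions with $e_N\notin V_0$ form a $d\lambda_0$-thin space, and the corresponding stratum of $X_N-X_n$ has
\[
\delta\ge d\lambda_0+\sum_{k\ge1}\delta(P_{k-1}(G_{\lambda_k})).
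\]
By Lemma \ref{P}, the right side is at least
\[
\begin{cases}
2N-\#\{k\ge1\mid\lambda_k>0\}&(G_N=U(N))\\
2N&(G_N=Sp(N))\\
N-\#\{k\ge1\mid\lambda_k=2\}&(G_N=SO(N)),
\end{cases}
\]
because $SO(\lambda_k)$ is semisimple for $\lambda_k\ge4$. Each of these is at least $c+1$.

In the cases of the second assertion, the bound equals $c+1$ only if exactly $\mu$ of the groups $G_{\lambda_k}$ with $k\ge1$ are circles and the others are trivial. There are $\binom m\mu$ such strata. Each is $(c+1)$-thin, since $P_{k-1}(S^1)=(S^1)^{k-1}\times\R$. Thus $\Hom(\Lambda,\F_p)=H^{c+1}_c(X_N-X_n;\F_p)$ has dimension at most $\binom m\mu$ for every $p$.
\end{proof}

\begin{cor}\label{lower}
The map $\iota$ is $c$-connected in all five series.
\end{cor}

\begin{proof}
For $SO(1)$ and $SO(2)$, we have $c=0$ and $c=1$, and the claim follows from \cite{GPS}. Otherwise, $X_n\to X_N$ is an isomorphism on $\pi_1$. If $M=\pi_i(X_N,X_n)$ is the first non-zero relative homotopy group, then $H^i(X_N,X_n;M)=\Hom_{\pi_1}(M,M)\ne0$ by the Hurewicz theorem. So $i\ge c+1$ by Proposition \ref{bound}. The pair $(\tX_N,\tX_n)$ has the same relative homotopy groups.
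\end{proof}

Consequently, $\iota_*$ is injective on $H_c(X_n)$ if and only if $H_{c+1}(X_N)\to\Lambda$ is onto.

\subsection{Euler classes}

Let $\T=\R^m/\Z^m$, and let $\T^J$ be the coordinate subtorus of $J\subset[m]$. Let $E\to X_N\times\T$ be the vector bundle whose restriction to $\{\rho\}\times\T$ is flat with holonomy $\rho$.

Suppose $G_N=U(h)$ or $SO(2h)$, so that $\mu=\min\{m,h\}$ and $c+1=2h-\mu$. The vector $e_N$ is a nowhere zero section of $E$ over $X_n\times\T$, so $E$ has a relative Euler class. For $|J|=\mu$, its slant product with $[\T^J]$ is a class
\[
\varepsilon_J\in H^{c+1}(X_N,X_n)=\Hom(\Lambda,\Z).
\]

Map $M_k=S^1\times\C P^{k-1}$ to $U(k)$ by sending $(\zeta,\ell)$ to multiplication by $\zeta$ on $\ell$ and by $1$ on $\ell^\perp$. Over $M_k\times S^1$, the bundle $E$ is the sum of $\ell^\perp$ and a line bundle with Chern class $c_1(\ell)+y\tau$, where $y$ and $\tau$ generate $H^1$ of the two circles. So its Euler number is $\pm1$.

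A family of matrices \emph{in direction $j$} means a family of tuples whose entries other than the $j$-th are trivial. Take the block sum of $M_{h-\mu+1}$ in direction $\min J$ and a copy of $M_1$ in each other direction of $J$. Using $U(h)\subset SO(2h)$, its fundamental class is an element $b_J\in H_{c+1}(X_N)$.

\begin{prop}\label{euler}
We have $\varepsilon_J(b_J)=\pm1$ and $\varepsilon_{J'}(b_J)=0$ for $J'\ne J$. If $G_N=SO(2h)$ or $h\le m$, then the $\varepsilon_J$ give an isomorphism $\Lambda\cong\Z^{\binom m\mu}$, and $H_{c+1}(X_N)\to\Lambda$ is onto.
\end{prop}

\begin{proof}
The first equality follows from the product formula for Euler classes. The second holds because, on this family, $E$ is pulled back along $\T\to\T^J$. The rest follows from Proposition \ref{bound}.
\end{proof}

\begin{prop}\label{even}
For $n$ even, $\iota_*$ is not injective on $H_c$ for $SO(n)$ and $Spin(n)$, even rationally.
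\end{prop}

\begin{proof}
Here $c=n-\min\{m,n/2\}$, so the construction above gives $b_J\in H_c(X_n)$. Let $\sigma$ be conjugation by a reflection in $O(n)$. It reverses the orientation of $E$, so $\varepsilon_J(b_J-\sigma_*b_J)=\pm2$. On the other hand, $\sigma$ extends to conjugation by an element of the connected group $SO(N)$, so $b_J-\sigma_*b_J$ vanishes in $X_N$. The spin case follows by transfer, since $\tX_n\to X_n$ is the pullback of the finite covering $\tX_N\to X_N$.
\end{proof}

\subsection{Symplectic groups}

We will use the following consequence of the K\"unneth theorem in $K$-theory: for a complex vector bundle $E$ over $X\times\T^{\{1,2\}}$ with $X$ a finite complex, $\ch(E)/[\T^{\{1,2\}}]$ is the Chern character of an element of $K(X)$.

\begin{prop}\label{symplectic}
For $G_n=Sp(n)$ and $m\ge2$, the map $\iota_*$ is not injective on $H_{2n+1}$.
\end{prop}

\begin{proof}
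The pair for $m=2$ is a retract of the pair for larger $m$, so let $m=2$. The orbit space of $X_N$ is the $N$-th symmetric product of $(S^1)^2/\pm1\cong S^2$. This gives a map $(X_N,X_n)\to(\C P^N,\C P^n)$. Let $\bar u\in H^{2N}(X_N,X_n)$ and $u\in H^2(X_N)$ be the pullbacks of generators.

We first show that $\bar u$ is non-zero mod $2$. Let $O\subset X_N-X_n$ be the open set where $g_1$ is regular and $g_2-1$ is invertible. Then $O\cong\R^N\times Sp(N)/T\times\R^N$, and its orbit space $\R^{2N}$ is open in $\C P^N-\C P^n$. So $\bar u$ is the extension by zero of a generator of $H^{2N}_c(O)$. The complement of $O$ in $X_N-X_n$ is a union of strata from the proofs of Proposition \ref{bound} and Lemma \ref{P}, and so has $\delta\ge2N$. Hence extension by zero is injective on $H^{2N}_c(-;\F_2)$.

It remains to show that $\bar u$, which restricts to $\pm u^N$, is even on $H_{2N}(X_N)$. Over $Sp(N)/T\times T^2\times\T$, the complex bundle $E$ splits as $\bigoplus_i(L_i\oplus L_i^*)$ with $c_1(L_i)=x_i+y_i^1\tau_1+y_i^2\tau_2$. Here $x_i$, $y_i^j$ and $\tau_j$ come from the flag manifold, the $j$-th copy of $T$ and $\T$, respectively. Thus there is $\xi\in K(X_N)$ with
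\[
\ch(\xi)=\pm\sum_iy_i^1y_i^2(e^{x_i}+e^{-x_i}).
\]
The map $(S^1)^2\to S^2$ has degree $2$, so $u=\pm2\sum_iy_i^1y_i^2$. Therefore $c_1(\xi)=\pm u$ and $\ch_2(\xi)=0$ rationally. This gives $u^N=2c_2(\xi)u^{N-2}$ rationally, so $H_{2N}(X_N)\to\Lambda$ is not onto.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{euler}, \ref{even} and \ref{symplectic} show that $\Lambda\ne0$ in every case. So $X_n\to X_N$ is not $(c+1)$-connected, and neither is $\tX_n\to\tX_N$. Now apply Corollary \ref{lower}.
\end{proof}

In all five series, the relative homology in degree $c+1$ is therefore non-zero. If $\iota_*$ is injective in degree $c$, it cannot be surjective in degree $c+1$. So Theorem \ref{B} amounts to the statement that $\iota_*$ is injective on $H_c$ exactly in the non-defective cases. We have proved this for $SO(n)$, for $Sp(n)$, and for $Spin(n)$ with $n$ even.

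\begin{proof}[Proof of Corollary \ref{C}]
Put $c=c(m,SO(2n+1))=\max\{n,2n-m+1\}$. The map $X_{2n+1}\to X_{2n+2}$ is a homology isomorphism in degrees $\le c$, and $X_{2n+2}\to X_{2n+3}$ is $(c+1)$-connected. The class $w_{2n+2}(E)/[\T^J]$ is defined on $X_{2n+3}$, vanishes on $X_{2n+1}$, and is non-zero on $b_J\in H_{c+1}(X_{2n+2})$.
\end{proof}

\section{Power sums}\label{power}

In this section, we study the stable cohomology for $G_n=U(n)$. Let $X_\infty$ and $\tX_\infty$ be the colimits over $n$.

\subsection{The Newton formula}

Over $U(N)/T\times T^m\times\T$, the bundle $E$ is a sum of line bundles with Chern classes $x_i+\sum_jy_i^j\tau_j$. Consider monomials $f=x^ky^I\ne1$ in a variable $x$ of degree $2$ and exterior variables $y^1,\ldots,y^m$ of degree $1$. Write $(f)_i=x_i^ky_i^I$ and
\[
z(f)=\sum_i(f)_i\in H^*(X_N;\Q).
\]
These are the generators used in \cite{KT}. We have $z(x^k)=0$, and $z(x^ky^I)/k!$ is a component of $\pm\ch(E)/[\T^I]$. Thus $z(f)$ is defined on $X_\infty$ and is additive under block sum. The classes $z(y^j)$ vanish on $\tX_\infty$.

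Let $S$ be the free graded commutative ring on symbols $[f]$, extended linearly in $f$. Define a linear map on $S$ by
\[
\br{[f_1]\cdots[f_k]}=\sum_{i_1,\ldots,i_k\text{ distinct}}(f_1)_{i_1}\cdots(f_k)_{i_k}.
\]
This class vanishes on $X_n$ if $k>n$. Let $D_f$ be the derivation of $S$ of degree $|f|$ with $D_f[f']=[ff']$. Multiplying out gives the Newton formula
\begin{equation}\label{newton}
z(f)\br P=\br{[f]P+D_fP}.
\end{equation}
For a monomial $P$, iteration gives
\begin{equation}\label{expand}
\br{[f]P}=\sum_B\pm(-1)^{|B|}\,|B|!\;z(ff_B)\br{P_B}.
\end{equation}
Here $B$ runs over the subsets of the factors of $P$, the element $f_B$ is the product of their entries, and $P_B$ is the product of the remaining factors. The sign is the Koszul sign of moving $B$ to the front, and does not depend on $f$. Thus $\br P$ is a universal integer polynomial in the $z(f)$, and \eqref{newton} and \eqref{expand} are identities of polynomials in independent graded commuting variables. We abbreviate
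\[
t=[x],\quad a_j=[y^j],\quad w_{jk}=[y^jy^k],\quad a_J=\prod_{j\in J}a_j,\quad a=a_{[m]}.
\]

\subsection{Integrality}

We use the following form of Segal's model for connective $K$-homology \cite{S}; see also \cite{GH}. With block sum, $X_\infty$ is equivalent as an H-space to
\begin{equation}\label{segal}
\Omega^\infty(ku\wedge(S^1)^m)\simeq\prod_{\emptyset\ne I\subset[m]}\Omega^\infty\Sigma^{|I|}ku,
\end{equation}
and the factor of $I$ maps into the tuples with $g_j=1$ for $j\notin I$. We call a rational class \emph{integral} if it comes from integral cohomology.

\begin{lem}\label{integral}
The classes $z(y^I)$, $2z(xy^I)$, $z(xy^j)$ and $z(xy^jy^k)-\frac12z(y^jy^k)^2$ are integral.
\end{lem}

\begin{proof}
The classes $z(y^I)$ and $z(xy^I)$ are primitive, so they are determined by their values on homotopy groups. These values are integers, because the Chern character is integral on products of spheres. The classes vanish on the factor of $I'$ in \eqref{segal} unless $I'\supset I$. So $z(y^I)$ is supported on copies of $\pi_0(ku)$, and $z(xy^I)$ on copies of $\pi_0(ku)$ and $\pi_2(ku)$. There are classes in $H^0(ku;\Z)$ and $H^2(ku;\Z)$ with values $1$ and $2$ on generators of these groups, since the first $k$-invariant of $ku$ has order $2$. They induce primitive integral classes on the factors, of which $z(y^I)$ and $2z(xy^I)$ are then integer combinations.

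Next, $z(xy^j)=\pm c_2(E)/[\T^{\{j\}}]$. Finally, $\ch(E)/[\T^{\{j,k\}}]$ is the Chern character of a $K$-theory class with $c_1=\pm z(y^jy^k)$ and $\ch_2=\pm z(xy^jy^k)$, and $c_2=\frac12c_1^2-\ch_2$ is integral.
\end{proof}

\begin{lem}\label{sphere}
Let $f=y^I$ or $xy^I$ with $I\ne\emptyset$. There is a map $S^{|f|}\to X_\infty$ on which $z(f)=\pm1$ and $z(f')=0$ for all other monomials $f'$.
\end{lem}

\begin{proof}
We induct on $|I|$, using only the directions in $I$. For $|I|=1$, take $U(1)$ or $SU(2)$. Let $\alpha\colon S^{|f|}\to X_k$ be the map for $f$, let $\alpha'$ represent its negative, and let $j\notin I$. Send $(s,\zeta)\in S^{|f|}\times S^1$ to the block sum of the following three tuples: $\alpha(s)$ with its $j$-th entry replaced by the scalar $\zeta$; the tuple $\alpha'(s)$; and the scalar $\zeta^{-1}\in U(k)$ in direction $j$. This map is null-homotopic on both axes, so it factors through $S^{|f|+1}$. Only the first summand contributes to the top degree, and it multiplies the Chern character of $\alpha$ by $1+y\tau_j$. So this is the required map for $fy^j$.
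\end{proof}

For $m=2$, \eqref{segal} is $U\times U\times BU$. Hence there is a map
\[
\gamma\colon\C P^\infty\to\Hom(\Z^2,SU)
\]
which is an isomorphism on $\pi_2$. By Lemmas \ref{integral} and \ref{sphere}, $w=\gamma^*z(y^1y^2)$ generates $H^2(\C P^\infty)$, and
\begin{equation}\label{kappa}
\gamma^*z(xy^1y^2)=\kappa w^2\quad\text{with }2\kappa\text{ an odd integer}.
\end{equation}

\section{Unitary groups}\label{unitary}

In this section, we prove Theorem \ref{B} for $U(n)$ by giving a basis of $\Lambda$. Proposition \ref{euler} covers $N\le m$, so let $N\ge m$ and put $r=N-m$.

Call $\beta_j\in H_{2j}(\Hom(\Z^2,U(j)))$ a \emph{lift} if $z(y^1y^2)^j(\beta_j)=\pm1$. Equivalently, $\beta_j$ maps to a fundamental class under the map to $SP^j(S^2)=\C P^j$ which takes the joint spectrum and collapses $S^1\vee S^1\subset(S^1)^2$.

Let $\alpha=(\alpha_I)$ be non-negative integers indexed by the two-element subsets $I\subset[m]$, and let $l=r-|\alpha|\ge0$. Given lifts, define
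\[
b_{l,\alpha}\in H_{c+1}(X_N)
\]
to be the block sum of $M_{l+1}$ in direction $1$, copies of $M_1$ in directions $2,\ldots,m$, and $\beta_{\alpha_I}$ in the directions of $I$ for each $I$.

\begin{lem}\label{generate}
If lifts $\beta_j$ exist for $j\le r$, then the classes $b_{l,\alpha}$ generate $\Lambda$.
\end{lem}

\begin{proof}
Following \cite[Section 3]{AGG2}, decompose $\C^N=\bigoplus_{I\subset[m]}V_I$, where $g_j-1$ is invertible on $V_I$ for $j\in I$ and is zero for $j\notin I$. Let $X^\lambda$ be the subspace where $\dim V_I=\lambda_I$. The weight $\sum_I|I|\lambda_I=\sum_j\operatorname{rank}(g_j-1)$ is lower semicontinuous, and $\lambda$ is locally constant on its level sets. By the Cayley transform, $X^\lambda$ is a bundle over a flag manifold with fiber $\prod_{I\ne\emptyset}C_{|I|}(\lambda_I)$. As in Proposition \ref{bound}, Lemma \ref{Cj} gives
\[
\delta(X^\lambda-X_n)\ge2\lambda_\emptyset+\sum_{|I|=1}\lambda_I^2+\sum_{|I|\ge2,\,\lambda_I>0}(2\lambda_I+|I|-2).
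\]
The right side exceeds $2N-m=c+1$ unless $\lambda_I=1$ for all $|I|=1$ and $\lambda_I=0$ for all $|I|\ge3$. Such $\lambda$ correspond to the pairs $(l,\alpha)$ by $\lambda_\emptyset=l$ and $\lambda_I=\alpha_I$ for $|I|=2$. For these, $X^\lambda-X_n$ is $(c+1)$-thin.

For such $\lambda$, the eigenvalues give a proper map
\[
X^\lambda\to\R^m\times\prod_{|I|=2}SP^{\alpha_I}(\R^2)\cong\R^{m+2|\alpha|}.
\]
Multiply the pullback of the compactly supported generator by the Euler class of $V_\emptyset$ relative to the section $e_N$ over $X^\lambda\cap X_n$. This gives $\eta_\lambda\in H_c^{c+1}(X^\lambda-X_n)$. The class $b_{l,\alpha}$ is carried by the union of $X^\lambda$ and strata of lower weight. On the part of this family lying in $X^\lambda$, the bundle $V_\emptyset$ is $\ell^\perp$ over $\C P^l$, which has Euler number $\pm1$. Hence $\eta_\lambda(b_{l,\alpha})=\pm1$. In particular, $\eta_\lambda$ spans $H_c^{c+1}(X^\lambda-X_n;\F_p)$ for every $p$.

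Now let $0\ne\varphi\in\Hom(\Lambda,\F_p)=H^{c+1}(X_N,X_n;\F_p)$. Take the least $s$ such that $\varphi$ is non-zero on the union of $X_n$ and the strata of weight $\le s$. There $\varphi$ is a non-zero combination of the $\eta_\lambda$ of weight $s$, so it is non-zero on some $b_{l,\alpha}$. Since $p$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lift}
Lifts $\beta_j$ exist for all $j\ge0$.
\end{lem}

\begin{proof}
Let $m=2$ and $u=z(y^1y^2)$. A point is a lift for $j=0$. Suppose $\beta_0,\ldots,\beta_{j-1}$ exist. The map $\gamma$ gives a class in $H_{2j}(X_\infty)$ on which $u^j=\pm1$. By Theorem \ref{A}, it comes from $X_{j+1}$. By Lemma \ref{generate} for $N=j+1$, we may subtract a combination of the $b_{l,\alpha}$ so that the result comes from $X_j$. This does not change the value of $u^j$. Indeed, on the family of $b_{l,\alpha}$ the class $u$ comes from $\C P^{|\alpha|}$, and $|\alpha|<j$.
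\end{proof}

\begin{thm}\label{basis}
For $N\ge m$, the classes $b_{l,\alpha}$ form a basis of $\Lambda$. For $l'+|\alpha'|=r$, we have
\[
\br{at^{l'}w^{\alpha'}}(b_{l,\alpha})=
\begin{cases}
\pm\,l!&(l'=l,\ \alpha'=\alpha)\\
0&(l'<l,\text{ or }l'=l\text{ and }\alpha'\ne\alpha).
\end{cases}
\]
In particular, Theorem \ref{B} holds for $U(n)$.
\end{thm}

\begin{proof}
On a block sum, $\br P$ is the signed sum, over all distributions of the factors of $P$ among the blocks, of the products of the resulting brackets. In a non-zero term, the block $M_{l+1}$ receives at most one factor other than $t$, namely $a_1$. The circle in direction $j$ can receive only $a_j$, and the block of $I$ receives at most $\alpha_I$ factors. So $N-l'\le N-l$.

If $l'=l$, then every block is filled. The block of $I$ must receive $w_I^{\alpha_I}$, and $M_{l+1}$ must receive $a_1t^l$. We have $\br{w_{12}^j}=z(y^1y^2)^j$, and $\br{a_1t^l}=l!\,y\,c_l(\ell^\perp)$ on $M_{l+1}$. This proves the formula.

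By Lemmas \ref{generate} and \ref{lift}, $H_{c+1}(X_N)\to\Lambda$ is onto. The classes $\br{at^{l'}w^{\alpha'}}$ have $N$ factors, so they vanish on $X_n$ and define functionals on $\Lambda$. The formula then shows that the $b_{l,\alpha}$ are independent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The first assertion follows from Theorem \ref{A} and \eqref{segal}. The last follows from the first, Theorem \ref{A} and $Spin(6)=SU(4)$.

For the second, the kernel is the cokernel of $\pi_{c+1}(X_N)\to\pi_{c+1}(X_N,X_n)$. By the Hurewicz theorem and Proposition \ref{euler}, $\varepsilon_J$ maps the latter group onto $\Z$. Over $S^{c+1}\times\T^J$, all products of Chern classes of $E$ vanish, since $E$ is trivial over the base point. So $c_N(E)=\pm n!\ch_N(E)$. As $\ch_N(E)$ is integral there, $\varepsilon_J$ maps $\pi_{c+1}(X_N)$ into $n!\Z$.
\end{proof}

\section{Spin groups}\label{spin}

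In this section, we prove Theorem \ref{B} for $Spin(n)$ with $n$ odd, and for $SU(n)$ with $n<m$. We first reduce the problem to a statement about $\Lambda$.

\begin{lem}\label{descent}
The map $H_c(\tX_n)\to H_c(\tX_N)$ is injective if and only if the composite $H_{c+1}(\tX_N)\to H_{c+1}(X_N)\to\Lambda$ is onto.
\end{lem}

\begin{proof}
Let $\pi=\pi_1(G_N)^m$ and $M=H_{c+1}(\tX_N,\tX_n)$. The kernel in question is the finitely generated $\Z[\pi]$-module $K=\operatorname{coker}(H_{c+1}(\tX_N)\to M)$. Since $M$ is the lowest relative homology group, its coinvariants are $\Lambda$. So the cokernel of the composite is the group of coinvariants $K_\pi$, and we must show that $K\ne0$ implies $K_\pi\ne0$.

If $K\ne0$, it has a simple quotient $k_\chi$, which is a field on which $\pi$ acts by a character $\chi$. Then $H^{c+1}(X_N,X_n;k_\chi)=\Hom_\pi(M,k_\chi)\ne0$. It suffices to show that $\chi$ is trivial.

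Suppose $\chi$ is non-trivial on the $j$-th factor of $\pi$, and consider the proper map on $X_N$ which forgets $g_j$. A non-empty fiber is the identity component $L$ of the centralizer of the other entries. It contains a maximal torus, so $\chi$ is non-trivial on $\pi_1(L)$. Translation by a loop in $L$ is a self-homotopy of the identity map, which shows that $H^*(L;k_\chi)=0$. By the Leray spectral sequence, $H^*(X_N;k_\chi)=0$. The same holds for $X_n$, a contradiction.
\end{proof}

\begin{lem}\label{parity}
Let $h\ge2$ and $|J|=\mu=\min\{m,h\}$.
\begin{enumerate}
\item If $\mu=h$ and $h$ is odd, then $\varepsilon_J$ is even on the homology of $\Hom(\Z^m,Spin(2h))_1$, and hence on that of $\Hom(\Z^m,SU(h))$.
\item Otherwise, $\varepsilon_J$ is odd on some class in $H_{2h-\mu}(\Hom(\Z^J,SU(h)))$. If $\mu=h$, the value can be taken to be $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
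(1) Let $X_k=\Hom(\Z^m,SO(k))_1$. Over $\tX_{2h}\times\T$, the bundle $E$ is spin. As $2h\equiv2\bmod4$, the Wu formula gives $w_{2h}(E)=Sq^2w_{2h-2}(E)$ there. Steenrod squares act trivially on $H^*(\T;\F_2)$, so $\varepsilon_J\equiv Sq^2(w_{2h-2}(E)/[\T^J])$. The class $w_{2h-2}(E)/[\T^J]$ lies in $H^{h-2}(X_{2h};\F_2)$. By Theorem \ref{A}, this group injects into the cohomology of $X_{2h-3}$, where the class vanishes by rank.

(2) We use two kinds of blocks. In one direction, for $k\ge2$, the class $c_k(E)/[S^1]$ is the standard exterior generator of $H^{2k-1}(SU(k))$, so it takes the value $1$. In two directions, for $k=2,3$, Theorem \ref{A} compresses $\gamma|_{\C P^{k-1}}$ into $\Hom(\Z^2,SU(k))$. Since $c_1(E)=0$, we have $c_2=-\ch_2$ and $c_3=2\ch_3$. So the Euler number is $\pm1$ for $k=2$, and is odd for $k=3$ by \eqref{kappa}.

Now take a block sum, using $SU(2)$ for each pair of directions, with the following exceptions. If $\mu$ is odd, use $SU(h-\mu+1)$ for a single direction. If $\mu$ is even and $h=\mu+1$, use $SU(3)$ for one pair. If $\mu$ is even and $h\ge\mu+2$, use $SU(2)$ and $SU(h-\mu)$ for two single directions.
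\end{proof}

\begin{thm}\label{spin theorem}
Theorem \ref{B} holds for $Spin(n)$, and for $SU(n)$ with $n<m$.
\end{thm}

\begin{proof}
For $Spin(n)$, we may assume $N=2h$ by Proposition \ref{even}. Defective then means that $h$ is odd and $h\le m$. For $SU(n)$ with $n<m$, put $h=N$; defective means that $h$ is odd. In both cases, the $\varepsilon_J$ are coordinates on $\Lambda$ by Proposition \ref{euler}, and we apply Lemma \ref{descent}.

In the defective case, $H_{c+1}(\tX_N)\to\Lambda$ is not onto by Lemma \ref{parity} (1). Otherwise, the class for $J$ in Lemma \ref{parity} (2) is annihilated by $\varepsilon_{J'}$ for $J'\ne J$. So the map is onto for $SU(n)$, and its cokernel has odd order for $Spin(n)$. In the latter case, the cokernel is also annihilated by $2^m$, by transfer and Proposition \ref{euler}.
\end{proof}

\section{Special unitary groups}\label{special}

In this section, we complete the proof of Theorem \ref{B}. The case $m=1$ is classical, so it remains to treat $SU(n)$ for $2\le m\le N$. Write $m=2q$ or $2q+1$. Let $\Pf$ be the Pfaffian of $(w_{jk})_{j,k\le2q}$, which is irreducible over every field. Put $\partial_{jk}=\partial/\partial w_{jk}$.

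Call a prime $p$ \emph{bad} if $p\mid n$ and $n\ge pq$, where we require in addition that $n\ge4q$ if $p=2$ and $m=2q\ge4$. Since $n\ge m-1$, the pair $(m,SU(n))$ is defective exactly when a bad prime exists. By Lemma \ref{descent}, it suffices to prove the following.

\begin{thm}\label{SU}
The map $H_{c+1}(\tX_N)\to\Lambda$ is onto if and only if there is no bad prime.
\end{thm}

\subsection{Pfaffian identities}

Put $D_j=D_{y^j}$. Consider $2q+1$ indices, with $q\ge0$ in the next lemma. Introduce exterior variables $\theta_j$ which commute with $S$, and put $\Omega=\sum_{j<k}w_{jk}\theta_j\theta_k$ and $\Theta=\theta_1\cdots\theta_{2q+1}$. Define $v_j$ by $\theta_j\Omega^q/q!=v_j\Theta$. Up to sign, $v_j$ is the Pfaffian omitting $j$, and $v_{2q+1}=\Pf$.

\begin{lem}\label{pfaffian}
We have $\sum_jv_jw_{jk}=0$, and there is $U\in S$ such that
\[
\sum_jD_jv_j=3U\quad\text{and}\quad\sum_jv_jD_jv_k=Uv_k.
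\]
\end{lem}

\begin{proof}
For $q=0$, take $U=0$. Let $q\ge1$. The first identity follows by applying $\partial/\partial\theta_k$ to $\Omega^{q+1}=0$. It says that the derivation $\nabla=\sum_jv_j\,\partial/\partial\theta_j$ annihilates $\Omega$. Put $\Psi=\sum_{j<k<l}[y^jy^ky^l]\theta_j\theta_k\theta_l$, so that $D_j\Omega=\partial\Psi/\partial\theta_j$. Define $U$ by $\Psi\Omega^{q-1}/(q-1)!=U\Theta$. The second identity follows from $\sum_j\theta_j\,\partial\Psi/\partial\theta_j=3\Psi$. Applying $\nabla$ to $\theta_k\Psi\Omega^{q-1}=0$ gives $v_k\Psi\Omega^{q-1}=\theta_k(\nabla\Psi)\Omega^{q-1}$, which is the third.
\end{proof}

\begin{lem}\label{mod p}
Let $p$ be an odd prime, $q\ge1$, $e\ge0$ and $g=\Pf^{p-2}w_{12}^{pe}$. Then $\br{a_1\cdots a_{2q+1}g}$ lies in the ideal generated by $p$ and the $z(y^j)$.
\end{lem}

\begin{proof}
Let $a=a_1\cdots a_{2q+1}$ and $H=\Pf^{p-3}w_{12}^{pe}$. We have $a_ja=0$. By Lemma \ref{pfaffian}, $\sum_jv_jD_ja=0$ and
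\[
\sum_jD_j(v_jH)\equiv3UH+(p-3)UH\equiv0\pmod p.
\]
So \eqref{newton} gives $\sum_jz(y^j)\br{av_jH}\equiv0\bmod p$. Set $z(y^j)=0$ for $j\le2q$. Then $\br{ag}$ is annihilated mod $p$ by the exterior variable $z(y^{2q+1})$, and hence is a multiple of it.
\end{proof}

\begin{lem}\label{mod 2}
Modulo $2$ and the $z(y^j)$, the following hold.
\begin{enumerate}
\item $\br{w_{jk}^2P}\equiv z(y^jy^k)^2\br P$ for all $P\in S$.
\item $\br{a_J}\equiv0$ if $|J|$ is odd.
\item $\br{a_{[m]-\{j,k\}}\Pf^2}\equiv\br{a\Pf\partial_{jk}\Pf}$ if $m=2q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{newton} twice with $f=y^jy^k$. Since $f^2=0$, multiplication by $[f]$ commutes with $D_f$. Also, $D_f^2$ is a derivation mod $2$ which vanishes on the generators.

(2) In \eqref{expand}, the term $B=\emptyset$ contains some $z(y^j)$, and the terms with $|B|\ge2$ are even. The terms with $|B|=1$ vanish by induction.

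(3) Put $v_i=\partial_{ik}\Pf$ for $i\ne k$. Mod $2$, these are the elements of Lemma \ref{pfaffian} for the index set $[m]-\{k\}$, and $\sum_iv_iw_{il}$ is $\Pf$ for $l=k$ and $0$ otherwise. Since $\sum_{i,l}v_iv_l[y^iy^ly^k]=0$, we get $\sum_iv_iD_i\Pf\equiv U\Pf$. Hence $\sum_iD_i(v_i\Pf)\equiv4U\Pf\equiv0$. By \eqref{newton},
\[
0\equiv\sum_{i\ne k}z(y^i)\br{a_{[m]-\{j\}}v_i\Pf}\equiv\br{av_j\Pf}+\br{a_{[m]-\{j,k\}}\Pf^2}.\qedhere
\]
\end{proof}

\subsection{Obstructions}

\begin{prop}\label{obstruction}
If $p$ is bad, then $H_{c+1}(\tX_N)\to\Lambda$ is not onto.
\end{prop}

\begin{proof}
We find $\varphi\colon\Lambda\to\Q$ which is $p$ times an integral class on $\tX_N$, but has $\varphi(b_{l,\alpha})\notin p\Z$ for some $(l,\alpha)$. It will be built from $g\in\Z[w]$ of degree $n-2q$ with $g\not\equiv0\bmod p$. In each case, the second property follows from Theorem \ref{basis}.

\emph{Odd $p$.} Write $n=p(q+e)$, and let $g$ be as in Lemma \ref{mod p}. For $m$ odd, take $\varphi=\br{ag}$ and apply Lemma \ref{integral}. For $m$ even, write \eqref{expand} as
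\[
\br{[f]ag}=\sum_Iz(fy^I)R_I,
\]
where the $R_I$ do not depend on $f$. Taking for $f$ a new variable $y^{2q+1}$, Lemma \ref{mod p} shows that $R_I\equiv0$ modulo $p$ and the $z(y^j)$ for $I\ne\emptyset$. Now take $f=x$. Since $z(x)=0$ and $2z(xy^I)$ is integral, $\varphi=2\br{tag}$ has the required property.

\emph{$p=2$ and $m$ odd.} Take $g=w_{12}^{n-2q}$ and $\varphi=\br{ag}$, and apply Lemma \ref{mod 2} (1) and (2).

\emph{$p=2$ and $m$ even.} Take $g=h^2$, where $h=w_{12}^{(n-2)/2}$ if $q=1$ and $h=\Pf w_{12}^{(n-4q)/2}$ if $q\ge2$. Expand $\br{tag}$ by \eqref{expand} with $f=x$, and work on $\tX_N$ modulo twice the integral classes. We use Lemmas \ref{integral} and \ref{mod 2} throughout.

Terms with $|B|\ge4$ vanish, because $24z(xy^I)$ is even. For $|B|=2,3$, the class $|B|!\,z(xf_B)$ is integral. Among these, the terms in which $B$ contains some $w_{jk}$ sum to expressions involving derivatives of $g$, which are even. Terms in which $B$ consists of one or three of the $a_j$ vanish by Lemma \ref{mod 2} (1) and (2). There remain $B=\{w_{jk}\}$ and $B=\{a_j,a_k\}$. Since $2z(xy^jy^k)\equiv z(y^jy^k)^2$, we obtain
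\[
\br{tag}\equiv\sum_{j<k}\Bigl(\br{aw_{jk}^2h\,\partial_{jk}h}+\br{a_{[m]-\{j,k\}}w_{jk}^2g}\Bigr).
\]
Each $w_{jk}^2g$ is $\Pf^2$ times the square of a monomial. So by Lemma \ref{mod 2} (1) and (3), the right side is congruent to $\br{ag_0}$ for some $g_0\in\Z[w]$ of degree $N-m$. Take $\varphi=\br{tag}-\br{ag_0}$.
\end{proof}

\subsection{Absence of other obstructions}

\begin{prop}\label{no obstruction}
If $H_{c+1}(\tX_N)\to\Lambda$ is not onto, then some prime is bad.
\end{prop}

\begin{proof}
Choose a prime $p$ and a non-zero homomorphism $\Lambda\to\F_p$ vanishing on the image. Let $l$ be the largest index for which it is non-zero on some $b_{l,\alpha}$. Lift it to $\varphi\colon\Lambda\to\Z$ vanishing on every $b_{l',\alpha}$ with $l'>l$. By Theorem \ref{basis},
\[
\varphi=\frac1{l!}\br{at^lg}+\sum_{l'<l}\br{at^{l'}g_{l'}},
\]
where $g\in\Z[w]$ is non-zero mod $p$ and $g_{l'}\in\Q[w]$. By Theorem \ref{A}, $H_{c+1}(\tX_N)\to H_{c+1}(\tX_\infty)$ is onto, so this stable class takes values in $p\Z$ on $H_{c+1}(\tX_\infty)$.

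We test $\varphi$ on the following families. Map $Y=(\C P^\infty)^{\binom m2}$ to $\tX_\infty$ by the block sum of copies of $\gamma$, one for each pair of directions. Identify $H^*(Y)$ with $\Z[w]$ by $z(y^jy^k)=w_{jk}$. On $Y$, we have $z(x^iy^I)=0$ unless $|I|=2$. By \eqref{expand}, for $|J|=2s$ the class $\br{a_Jg}$ restricts to $(-1)^sg$ times the Pfaffian on $J$.

We may also add one of the spheres of Lemma \ref{sphere} of dimension at least $2$. For $i\ge1$, we may add the family $M_{i+1}\oplus\zeta^{-1}$ in direction $j$, on whose fundamental class only $z(x^iy^j)$ is non-zero, with value $\pm1$. Products of the $z(f)$ vanish on each of these families. So adding one and taking the slant product with its fundamental class acts as $\pm\partial/\partial z(f)$. Thus $\varphi$, and its iterated derivatives with respect to these $z(f)$, restrict on $Y$ to elements of $p\Z[w]$.

If $m$ is odd and $l\ge1$, differentiate with respect to $z(x^ly^m)$. If $m$ is even and $l\ge2$, differentiate with respect to $z(x^{l-1}y^m)$ and $z(xy^{m-1})$. If $m$ is even and $l=0$, do not differentiate. In each case, the terms with $l'<l$ disappear, and the result on $Y$ is $\pm g$ times a Pfaffian. This is non-zero mod $p$, a contradiction. So $l=0$ for $m$ odd and $l=1$ for $m$ even. In both cases, $\deg g=n-2q$.

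Let $m$ be even. By \eqref{expand}, the derivative of $\varphi$ with respect to $z(xy^jy^k)$ comes from $B=\{w_{jk}\}$ and $B=\{a_j,a_k\}$. On $Y$, it is $\pm(\Pf\partial_{jk}g+2g\,\partial_{jk}\Pf)$. Hence
\begin{equation}\label{ode}
\Pf\partial_{jk}g+2g\,\partial_{jk}\Pf\equiv0\pmod p\qquad(j<k\le2q).
\end{equation}

Let $m$ be odd. Consider the part of $\br{ag}$ which is linear in the $z(y^I)$ with $|I|=3$ and otherwise involves only the $z(y^jy^k)$. It vanishes mod $p$. This condition on $g\in\overline{\F}_p[w]$ is invariant under linear changes of the $y^j$, which multiply $a$ by the determinant. Every alternating form in odd dimension has a non-zero radical. So after such a change, $g$ remains non-zero on setting $w_{jm}=0$ for all $j$. Set $z(y^jy^m)=0$ for all $j$, and take the coefficient of $z(y^my^jy^k)$. Monomials of $g$ involving some $w_{jm}$ do not contribute. Thus \eqref{expand} with $f=y^m$ gives \eqref{ode} for the restricted polynomial, which we again call $g$.

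By \eqref{ode}, all derivatives of $\Pf^2g$ vanish, so it is a $p$-th power in $\overline{\F}_p[w]$. It has degree $n$, and is divisible by $\Pf^p$ since $\Pf$ is irreducible. Hence $p\mid n$ and $n\ge pq$.

Finally, let $p=2$ and $m=2q\ge4$. Put $Q=\sum_{j<k}w_{jk}^2\partial_{jk}\Pf$. By \eqref{kappa} and the derivative computed above, $\varphi$ restricts on $Y$ to $\pm2\kappa gQ+\Pf G$ for some $G\in\Q[w]$. This lies in $2\Z[w]$, so $G\in\Z[w]$ by Gauss's lemma, and $\Pf$ divides $gQ$ mod $2$. Choose $\omega\in\overline{\F}_2-\F_2$, and consider the point
\[
w_{12}=w_{34}=w_{56}=\cdots=w_{m-1,m}=1,\quad w_{13}=\omega,\quad w_{24}=\omega^{-1},
\]
with the other coordinates zero. There $\Pf=0$ and $Q=\omega+\omega^{-1}\ne0$. So $\Pf$ does not divide $Q$, and therefore divides $g$ mod $2$. Since $g$ is a square mod $2$, it is divisible by $\Pf^2$. Thus $n-2q\ge2q$, and $2$ is bad.
\end{proof}

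Propositions \ref{obstruction} and \ref{no obstruction} prove Theorem \ref{SU}. Together with Section \ref{connectivity} and Theorems \ref{basis} and \ref{spin theorem}, this completes the proof of Theorem \ref{B}.

\section{Questions}\label{questions}

In this section, we record two problems which our results leave open.

For unitary and symplectic groups, the space of commuting tuples is connected. For orthogonal and spin groups it can have other components, which we have not treated.

\begin{quest}
What is the exact connectivity of the stabilization map on the other path-components of $\Hom(\Z^m,SO(n))$ and $\Hom(\Z^m,Spin(n))$?
\end{quest}

Corollary \ref{D} gives only a quotient of the kernel of $\iota_*$ on the first unstable homotopy group. Determining the whole group requires the $\pi_1$-module $\pi_{c+1}(X_N,X_n)$, of which we have computed the coinvariants $\Lambda$.

\begin{quest}
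What is $\pi_c(\Hom(\Z^m,U(n)))$ for general $m$ and $n$?
\end{quest}

\end{document}
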